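\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SSp}{\Sigma Sp}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[EKR-module property and $3/2$-transitive subgroups]{All primitive groups with a $3/2$-transitive subgroup have the EKR-module property}
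\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meagher and Sin showed that $2$-transitive groups have the EKR-module property. We prove that the EKR property and the EKR-module property hold for all $3/2$-transitive groups, and for all primitive groups that contain a $3/2$-transitive subgroup. They also hold for primitive groups that have a nilpotent regular subgroup or have prime power degree. Along the way we show that $\Sp_{2m}(q)$, with $q\geq 4$ even, has the strict-EKR property in its action on elliptic quadratic forms. Examples show that primitivity cannot be omitted, and that infinitely many groups of rank $3$ fail to have the EKR-module property.
\end{abstract}

\subjclass[2020]{Primary 05D05; Secondary 20B15, 05C69}
\keywords{Erd\H{o}s-Ko-Rado theorem, intersecting sets, $3/2$-transitive groups, primitive groups}

\maketitle

\section{Introduction}

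For $n>2k$, the Erd\H{o}s-Ko-Rado (EKR) Theorem~\cite{EKR} says that a largest intersecting family of $k$-subsets of an $n$-set consists of all the $k$-subsets through one point. This paper concerns the analogous problem in a finite permutation group.

Let $G$ be a transitive group on a set $\Omega$ of size $n$. A subset of $G$ is \emph{intersecting} if any two of its elements agree at some point of $\Omega$, and an intersecting set of largest size is called \emph{maximum}. The \emph{canonical} intersecting sets are
\[
S_{\alpha,\beta}=\{g\in G \mid \alpha^g=\beta\}\qquad(\alpha,\beta\in\Omega);
\]
each has size $|G|/n$. The group has the \emph{EKR property} if these sets are maximum, and the \emph{strict-EKR property} if no other intersecting set is maximum. Write $v_S$ for the characteristic vector of $S\subseteq G$, and $v_{\alpha,\beta}$ for that of $S_{\alpha,\beta}$. Following Meagher~\cite{Me}, we say that $G$ has the \emph{EKR-module property} if $v_S$ lies in the span of the $v_{\alpha,\beta}$ for every maximum intersecting set $S$.

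Our starting point is the following result.

\begin{theorem}[\cite{MST, MS, Pa}]\label{thm:2trans}
A finite $2$-transitive group has both the EKR property and the EKR-module property.
\end{theorem}

The first assertion is due to Meagher, Spiga and Tiep~\cite{MST}. The second is the main theorem of Meagher and Sin~\cite{MS}, one step of whose proof was repaired by Pantangi~\cite{Pa}. Meagher and Sin deduced that every maximum intersecting set $S$ has the same \emph{inner distribution} as a point stabilizer; the inner distribution records how many pairs $(s,t)\in S\times S$ have $s^{-1}t$ in each conjugacy class. They also proposed the study of groups that are not $2$-transitive. The closest work in this direction is by Li and Pantangi~\cite{LP}, who established the EKR-module property for groups with a regular normal subgroup, and for primitive groups of rank $3$ that are not almost simple.

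A transitive group is \emph{$3/2$-transitive} if it is not regular and the orbits of $G_\alpha$ on $\Omega\setminus\{\alpha\}$ all have the same size. Every $2$-transitive group of degree at least $3$ is an example, as is every Frobenius group. Our main result extends Theorem~\ref{thm:2trans} to these groups and to all their primitive overgroups.

\begin{theorem}\label{thm:main}
Let $G$ be a finite permutation group satisfying one of the following:
\begin{enumerate}[(a)]
\item $G$ is $3/2$-transitive;
\item $G$ is primitive and contains a $3/2$-transitive subgroup;
\item $G$ is primitive and contains a nilpotent regular subgroup;
\item $G$ is primitive of prime power degree.
\end{enumerate}
Then $G$ has the EKR property and the EKR-module property, and every maximum intersecting set in $G$ has the inner distribution of a point stabilizer.
\end{theorem}

Unlike $2$-transitivity, $3/2$-transitivity is not inherited by overgroups, and most of the work lies in passing from (a) to (b). Two large families appear in this step. The first consists of groups in product action, with any number of coordinates. The second consists of the groups $\Sp_{2m}(q)$, $q$ even, acting on the $q^m(q^m-1)/2$ elliptic quadratic forms. For these we can determine the maximum intersecting sets. We write $\SSp_{2m}(q)$ for the extension of $\Sp_{2m}(q)$ by its field automorphisms.

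\begin{theorem}\label{thm:strict}
Let $q\geq4$ be a power of $2$. In its action on elliptic quadratic forms, $\Sp_{2m}(q)$ has the strict-EKR property for every $m\geq1$. If $m\geq2$, so does every group between $\Sp_{2m}(q)$ and $\SSp_{2m}(q)$.
\end{theorem}

For $m\geq2$ the group $\Sp_{2m}(q)$ has rank $q/2+1$ in this action. So $q=4$ gives an infinite family of almost simple groups of rank $3$, the case left open in~\cite{LP}.

Two natural strengthenings of Theorem~\ref{thm:main} are false. In Section~\ref{sec:examples} we show that ``primitive'' cannot be deleted from (b). We also give infinitely many groups of rank $3$ without the EKR-module property, so (a) does not extend to groups with two different nontrivial subdegrees.

\section{Background}

Groups act on the right, and $\pi$ denotes the permutation character, so $\pi(g)$ is the number of fixed points of $g$. An element with no fixed points is a \emph{derangement}. A set $S$ is intersecting exactly when $S^{-1}S$ contains no derangement. In that case $S^{-1}$ and all translates $xSy$ are intersecting too.

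Let $N$ be a permutation group and let $h$ be a permutation normalizing $N$. For nonempty sets $A\subseteq N$ and $B\subseteq Nh$, define a function on $Nh$ by
\[
F_{A,B}(g)=\frac{|\{(a,b,u)\in A\times B\times N \mid u^{-1}(a^{-1}b)u=g\}|}{|A|\,|B|}.
\]
It is invariant under conjugation by $N$ and has mean value $1$. If $a\in A$ and $b\in B$ are independent and uniform, then $a^{-1}b$ lies in a given $N$-conjugacy class $C\subseteq Nh$ with probability $\sum_{g\in C}F_{A,B}(g)/|N|$. If $A\cup B$ is intersecting, then $F_{A,B}$ vanishes on derangements.

For a nonempty subset $S$ of $G$, we take $N=G$ and write $F_S=F_{S,S}$. This class function carries the same information as the inner distribution of $S$. Note that $F_S(1)=|G|/|S|$. If $S$ is a subgroup, then $F_S$ is the induced character $1_S^G$; in particular $F_{G_\alpha}=\pi$.

\begin{lemma}\label{lem:fourier}
Let $G$ be transitive and write $F_S=\sum_\phi a_\phi\phi$, summed over the irreducible characters of $G$. If $\rho_\phi$ is a unitary representation affording $\phi$, then
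\begin{equation}\label{eq:coeff}
a_\phi=\frac1{|S|^2}\sum_{s,t\in S}\phi(s^{-1}t)=\Big\|\frac1{|S|}\sum_{s\in S}\rho_\phi(s)\Big\|^2,
\end{equation}
where the norm is the Hilbert-Schmidt norm. Thus $a_\phi\geq0$ and $a_{1_G}=1$. The vector $v_S$ lies in the span of the $v_{\alpha,\beta}$ if and only if $a_\phi=0$ for every $\phi$ that is not a constituent of $\pi$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:coeff} is immediate from the definition of $F_S$. The $v_{\alpha,\beta}$ are the matrix coefficients of the permutation representation. By Schur orthogonality, $v_S$ is in their span if and only if $\sum_{s\in S}\rho_\phi(s)=0$ for every $\phi$ not occurring in $\pi$. (Compare~\cite[Lemma 2.4]{LP}.)
\end{proof}

\begin{defn}
A transitive group has the \emph{strong module property} if $F_S=\pi$ for every maximum intersecting set $S$.
\end{defn}

Evaluating at the identity shows that such a group has the EKR property. By Lemma~\ref{lem:fourier} it has the EKR-module property as well. So Theorem~\ref{thm:main} says that the groups listed have the strong module property.

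We will often use the following standard observation (see~\cite{AM}).

\begin{lemma}\label{lem:subgroup}
Let $K\leq G$ be transitive groups of degree $n$. If $K$ has the EKR property, then so does $G$. Moreover, each maximum intersecting set $S$ of $G$ satisfies $|S\cap xKy|=|K|/n$ for all $x,y\in G$.
\end{lemma}

\begin{proof}
The intersecting set $x^{-1}Sy^{-1}$ has at least $|G|/n$ elements, and at most $|K|/n$ in each coset of $K$. Hence it has exactly $|K|/n$ in each coset.
\end{proof}

Section~\ref{sec:regular} deals with groups that have a regular normal subgroup. In Section~\ref{sec:product} we give a condition on a group $N$ that yields the strong module property for every group in product action with $N^k$ as a normal subgroup. This condition is verified there for $2$-transitive groups, and in Sections~\ref{sec:rank3} and~\ref{sec:symplectic} for the other groups that we need. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}, using results that depend on the classification of finite simple groups. We finish with examples and open questions.

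\section{Groups with a regular normal subgroup}\label{sec:regular}

The next result is due to Li and Pantangi~\cite{LP}, who extended an argument of~\cite[Section 3]{MS}. We include a short proof of the form that we use.

\begin{proposition}\label{prop:regular}
A permutation group $G$ with a regular normal subgroup $N$ has the strong module property.
\end{proposition}

\begin{proof}
Let $g\mapsto\bar g$ be the projection of $G=N\rtimes G_\alpha$ onto $G_\alpha$. If $g$ fixes $\alpha^u$, where $u\in N$, then $ugu^{-1}$ lies in $G_\alpha$ and so equals $\bar g$. Hence, if $S$ is intersecting, $s^{-1}t$ is conjugate to $\bar s^{-1}\bar t$ for all $s,t\in S$.

By~\eqref{eq:coeff}, $a_\phi$ is therefore the squared norm of $|S|^{-1}\sum_{s\in S}\rho_\phi(\bar s)$. This operator is the identity on the space of $G_\alpha$-fixed vectors, so $a_\phi\geq\langle\pi,\phi\rangle$ for every $\phi$. If $S$ is maximum, then $F_S(1)\leq n=\pi(1)$, and all these inequalities are equalities.
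\end{proof}

\section{Groups in product action}\label{sec:product}

Let $N$ be transitive on a set $\Delta$. We call an intersecting subset of a coset of $N$ \emph{full} if it has size $|N|/|\Delta|$.

\begin{defn}
The group $N$ is \emph{rigid} if it has the EKR property and the following holds for every $h\in\Sym(\Delta)$ normalizing $N$.
\begin{itemize}
\item[$(*)_h$] If $A\subseteq N$ and $B\subseteq Nh$ are full and $A\cup B$ is intersecting, then $F_{A,B}=\pi$ on $Nh$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:criteria}
Suppose that $N$ has the EKR property and the EKR-module property, and that $h$ normalizes $N$. Each of the following conditions implies $(*)_h$.
\begin{enumerate}[(i)]
\item $N$ has the strict-EKR property, and for any distinct $\alpha,\beta\in\Delta$ some derangement in $Nh$ maps $\alpha$ to $\beta$.
\item $\pi|_N$ is multiplicity-free, and $h$ fixes at most one of its nontrivial constituents.
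\item $N$ has rank $3$, and some nontrivial constituent of $\pi|_N$ has an extension to $N\langle h\rangle$ that is not constant on the derangements in $Nh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A$ and $B$ as in $(*)_h$ and put $F=F_{A,B}$.

Assume (i). Multiplying $A$ and $B$ on the left by the same element of $N$ does not change $F$, so we may take $A=N_\alpha$. For $b\in B$, the set $A^{-1}b$ consists of all elements of $Nh$ that map $\alpha$ to $\alpha^b$. It contains no derangement, so $\alpha^b=\alpha$. Thus $B$ is the set of all elements of $Nh$ fixing $\alpha$, and $F=\pi$ follows from the definition.

Now assume (ii) or (iii); in both cases $\pi|_N$ is multiplicity-free. Let $\Phi$ be the set of its nontrivial $h$-invariant constituents. For $\phi\in\Phi$, let $\tilde\phi$ be the character of $H=N\langle h\rangle$ on the $\phi$-component of $\C^\Delta$. Each $\tilde\phi$ has mean value $0$ on $Nh$, and on this coset
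\[
\pi=1+\sum_{\phi\in\Phi}\tilde\phi .
\]

Extend $F$ by zero to $H$. It is a class function on $H$, because $H=\langle g\rangle N$ for every $g\in Nh$. Let $\rho$ be an irreducible unitary representation of $H$ with character $\chi$. The sum $\sum_gF(g)\chi(g)$ is a multiple of the trace of $\big(\sum_{a\in A}\rho(a)\big)^*\sum_{b\in B}\rho(b)$. By the EKR-module property of $N$, this is zero unless $\chi|_N$ and $\pi|_N$ share a constituent.

Since $H/N$ is cyclic with generator $Nh$, Clifford theory shows that $\chi$ vanishes on $Nh$ unless $\chi|_N$ is irreducible. It also shows that two characters with the same irreducible restriction to $N$ are proportional on $Nh$. As $F$ has mean value $1$, there are therefore scalars $b_\phi$ such that
\[
F=1+\sum_{\phi\in\Phi}b_\phi\tilde\phi\qquad\text{on }Nh.
\]

Suppose that $|\Phi|\leq1$. If $\pi$ is identically $1$ on $Nh$, then so is $F$. Otherwise $\Phi=\{\phi\}$, and $Nh$ contains a derangement $d$, since $\pi$ takes nonnegative integer values with mean $1$. Then $\tilde\phi(d)=-1$ and $F(d)=0$, so $b_\phi=1$.

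In case (iii) we have $\Phi=\{\phi,\psi\}$, with $\tilde\phi$ not constant on the derangements in $Nh$. The function
\begin{equation}\label{eq:rank3}
F-b_\psi\pi=(1-b_\psi)+(b_\phi-b_\psi)\tilde\phi
\end{equation}
vanishes on these derangements, so $b_\phi=b_\psi=1$.
\end{proof}

Theorem~\ref{thm:2trans} and Lemma~\ref{lem:criteria}(ii) give our first examples.

\begin{corollary}\label{cor:2trans}
Every $2$-transitive group is rigid. \qed
\end{corollary}

Recall that $\Sym(\Delta)\wr\Sym(k)$ acts on $\Delta^k$ in \emph{product action}: the element $(g_1,\dots,g_k)\sigma$ sends $(\delta_1,\dots,\delta_k)$ to the tuple with $\delta_i^{g_i}$ in position $i^\sigma$.

\begin{theorem}\label{thm:product}
Let $N\leq\Sym(\Delta)$ be rigid and let $k\geq1$. If $N^k\trianglelefteq G\leq\Sym(\Delta)\wr\Sym(k)$, then $G$ has the strong module property on $\Delta^k$.
\end{theorem}

\begin{proof}
Put $M=N^k$, and write $\pi_\Delta$ for the permutation character on $\Delta$. Two elements $(g_i)\sigma$ and $(g_i')\sigma$ intersect if and only if $g_i$ and $g_i'$ intersect for every $i$. So $M$ has the EKR property, and each full subset of a coset of $M$ is a product of full subsets of cosets of $N$. Let $S$ be a maximum intersecting set in $G$. By Lemma~\ref{lem:subgroup}, it meets every coset of $M$ in a full set.

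Fix $x,y\in G$, and choose $s\in S\cap Mx$ and $t\in S\cap My$ independently and uniformly. We claim that
\begin{equation}\label{eq:claim}
\Pr(s^{-1}t\in C)=\frac1{|M|}\sum_{g\in C}\pi(g)
\end{equation}
for each $M$-conjugacy class $C\subseteq Mx^{-1}y$. Replacing $S$ by $x^{-1}S$, we may assume that $x=1$. Then
\[
S\cap M=A_1\times\dots\times A_k,\qquad S\cap My=(B_1\times\dots\times B_k)\sigma,
\]
with all the $A_i$ and $B_i$ full.

For $g=(g_i)\sigma\in My$ and a cycle $\gamma=(i_1\,\dots\,i_\ell)$ of $\sigma$, put $c_\gamma(g)=g_{i_1}\cdots g_{i_\ell}$. This element lies in a coset $Nh_\gamma$ that does not depend on $g$, and $h_\gamma$ normalizes $N$. We use three standard facts about these products.
\begin{enumerate}[(1)]
\item $\pi(g)=\prod_\gamma\pi_\Delta(c_\gamma(g))$.
\item The map $g\mapsto(c_\gamma(g))_\gamma$ from $My$ onto $\prod_\gamma Nh_\gamma$ has fibres of equal size.
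\item Elements $g,g'\in My$ are $M$-conjugate if and only if $c_\gamma(g)$ and $c_\gamma(g')$ are $N$-conjugate for every $\gamma$.
\end{enumerate}
For the ``if'' part of (3), choose $u_{i_1}\in N$ conjugating $c_\gamma(g)$ to $c_\gamma(g')$, and define $u_{i^\sigma}=g_i^{-1}u_ig_i'\in N$ around each cycle; then $(u_i)$ conjugates $g$ to $g'$.

By these facts, \eqref{eq:claim} follows if the elements $c_\gamma(s^{-1}t)$ are independent, and each lies in a given $N$-class $C'\subseteq Nh_\gamma$ with probability $\sum_{g\in C'}\pi_\Delta(g)/|N|$. They are independent because different cycles involve different coordinates. With $s=(a_i)$ and $t=(b_i)\sigma$, we have
\[
c_\gamma(s^{-1}t)=a_{i_1}^{-1}b_{i_1}w,\qquad w=a_{i_2}^{-1}b_{i_2}\cdots a_{i_\ell}^{-1}b_{i_\ell}.
\]
By (1), this element has a fixed point for every choice of $s$ and $t$. So for each possible value of $w$, the set $B_{i_1}w\subseteq Nh_\gamma$ is full and $A_{i_1}\cup B_{i_1}w$ is intersecting. Rigidity gives the required distribution conditional on $w$, and hence unconditionally. This proves~\eqref{eq:claim}.

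Finally, let $s$ and $t$ be independent and uniform in all of $S$. Their images in $G/M$ are independent and uniform. Averaging~\eqref{eq:claim} shows that $s^{-1}t$ lies in a conjugacy class $C$ of $G$ with probability $\sum_{g\in C}\pi(g)/|G|$. That is, $F_S=\pi$.
\end{proof}

\section{Two groups of rank 3}\label{sec:rank3}

\begin{proposition}\label{prop:rank3}
The group $\Alt(7)$ acting on $21$ unordered pairs, and the group $\PSU_4(2)$ acting on $27$ points, are rigid.
\end{proposition}

\begin{proof}
We use the character tables and class names of the Atlas~\cite{Atlas}. For a class function $\theta$ on $\Alt(7)$, put
\[
\Lambda(\theta)=\tfrac1{21}\big(\theta(1)+14\theta(3B)+3\theta(7A)+3\theta(7B)\big),
\]
where $3B$ has cycle type $(3,3,1)$. On the irreducible characters, $\Lambda$ takes these values.
\[
\begin{array}{c|ccccccccc}
\phi(1)&1&6&10&10&14&14&15&21&35\\\hline
\Lambda(\phi)&1&0&1&1&0&2&1&1&1
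\end{array}
\]
For a class function on $\PSU_4(2)$, put
\[
\Lambda(\theta)=\tfrac1{27}\big(\theta(1)+\theta(3A)+\theta(3B)+15\theta(3D)+\tfrac92\theta(9A)+\tfrac92\theta(9B)\big).
\]
Here $3A$ and $3B$ have centralizer order $648$, and $3D$ has centralizer order $54$. The values are as follows, with a star marking a pair of complex conjugate characters.
\[
\begin{array}{c|ccccccccccccccc}
\phi(1)&1&5^*&6&10^*&15&15&20&24&30&30^*&40^*&45^*&60&64&81\\\hline
\Lambda(\phi)&1&\frac32&0&\frac12&1&2&0&3&3&1&\frac32&2&1&1&3
\end{array}
\]

In both groups, the nonidentity classes used in $\Lambda$ consist of derangements, and the two characters with $\Lambda(\phi)=0$ are the nontrivial constituents of $\pi$. For an intersecting set $S$ in either group $N$, Lemma~\ref{lem:fourier} gives
\[
\frac{|N|}{n|S|}=\Lambda(F_S)=\sum_\phi a_\phi\Lambda(\phi)\geq1 .
\]
Equality forces $a_\phi=0$ for all $\phi$ not occurring in $\pi$. So $N$ has the EKR property and the EKR-module property.

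It remains to check Lemma~\ref{lem:criteria}(iii), for which we use the constituent of degree $6$. The normalizer of $\Alt(7)$ is $\Sym(7)$. The cycle types $(7)$ and $(3,3,1)$ are even, and $(4,3)$ and $(6,1)$ are odd. All four are derangements on pairs, and the standard character of degree $6$ takes the values $-1,0,-1,0$ on them.

The normalizer of $\PSU_4(2)$ is the Weyl group $W(E_6)$, with point stabilizer $W(D_5)$, and the constituent of degree $6$ extends to the reflection character. This takes the values $-3$ and $0$ on $3A$ and $3D$. In the outer coset, take Coxeter elements of the subsystems $A_4+A_1$ and $2A_2+A_1$; their traces are $-1$ and $-2$. Both are derangements: $W(D_5)$ has no element of order $10$, and its elements of order $3$ have type $A_2$, not $2A_2$.
\end{proof}

\section{Symplectic groups acting on elliptic forms}\label{sec:symplectic}

In this section $q\geq4$ is a power of $2$, $m\geq1$ and $Q=q^m$. Let $V=\F_Q^2$, with its standard alternating form $\langle\,,\rangle$, and let $K=\SL_2(Q)$. Let $\Omega$ be the set of anisotropic quadratic forms on $V$ with polarization $\langle\,,\rangle$. These are the $n=Q(Q-1)/2$ forms $ax^2+xy+by^2$ in which $ab$ has absolute trace $1$. The group $K$ acts on them by $\alpha^g(v)=\alpha(vg^{-1})$. The action is primitive, and the point stabilizers are the normalizers of the cyclic subgroups of order $Q+1$. They are dihedral of order $2(Q+1)$.

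By a \emph{line} we mean a $1$-dimensional $\F_Q$-subspace of $V$. For a line $L$, let $B_L$ and $U_L$ be its setwise and pointwise stabilizers in $K$. If $L$ is the line $y=0$, then $U_L$ acts on $\Omega$ by the maps $(a,b)\mapsto(a,\,b+a\lambda^2+\lambda)$, and $B_L$ multiplies $a$ by arbitrary nonzero scalars. It follows that
\begin{equation}\label{eq:orbits}
B_L\text{ is transitive on }\Omega,\qquad\text{and}\qquad \beta\in\alpha^{U_L}\iff\alpha|_L=\beta|_L .
\end{equation}

Let $\Tr$ be the trace from $\F_Q$ to $\F_q$. Then $K$ is contained in the isometry group $N=\Sp_{2m}(q)$ of the $\F_q$-bilinear form $\Tr\langle\,,\rangle$. The map $\alpha\mapsto\Tr\circ\alpha$ is a $K$-equivariant bijection from $\Omega$ to the set of elliptic quadratic forms over $\F_q$ with polarization $\Tr\langle\,,\rangle$, and we use it to identify the two sets. The restrictions of $\alpha$ and $\Tr\circ\alpha$ to a line determine each other.

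We begin with $K$. Its EKR property can also be obtained from the ratio bound, which was applied to actions of these groups in~\cite{LSP}. We need the extremal sets, and we find them by adapting the classical proof of Mantel's theorem.

\begin{proposition}\label{prop:sl2}
The group $K$ has the strict-EKR property on $\Omega$.
\end{proposition}

\begin{proof}
A nonidentity element of $K$ fixes no line if its order divides $Q+1$, one line if it is an involution, and two lines if its order divides $Q-1$. The elements of the last kind are the derangements on $\Omega$.

Let $S$ be a maximum intersecting set, of size $z\geq2(Q+1)$. Form a graph on $S$ by joining $s$ and $t$ when $s^{-1}t$ is an involution. Let $e$ be the number of edges and $d(s)$ the degree of $s$. For each of the $(Q+1)^2$ ordered pairs of lines $(L,L')$, call $C=\{s\in S\mid Ls=L'\}$ a \emph{cell}. Distinct elements of $S$ share at most one cell, and they share one exactly when they are adjacent. Hence
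\[
\sum_C|C|=(Q+1)z,\qquad\sum_C|C|(|C|-1)=2e .
\]
The Cauchy-Schwarz inequality gives $\sum_C|C|^2\geq z^2$, and so
\begin{equation}\label{eq:lower}
2e\geq z^2-(Q+1)z\geq z^2/2 .
\end{equation}

Each line is fixed by $Q-1$ involutions, so a cell has at most $Q$ elements. Two involutions whose product is an involution commute, and therefore fix the same line. So every triangle lies in a cell, and a vertex outside a cell has at most one neighbor in it. For a cell $C$ of size $k\geq2$ we obtain
\[
\sum_{s\in C}d(s)\leq k(k-1)+z-k=\frac{kz}2-(k-2)\Big(\frac z2-k\Big)\leq\frac{kz}2 .
\]
Since $k\leq Q<z/2$, the last inequality is strict unless $k=2$. Therefore
\begin{equation}\label{eq:upper}
\frac{4e^2}z\leq\sum_{s\in S}d(s)^2=\sum_C(|C|-1)\sum_{s\in C}d(s)\leq ez .
\end{equation}
Equality must hold throughout~\eqref{eq:lower} and~\eqref{eq:upper}. So $z=2(Q+1)$, $e=z^2/4$, and the graph has no triangles. By the equality case of Mantel's theorem, it is complete bipartite with parts $X$ and $Y$ of size $Q+1$.

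Translate $S$ so that $1\in X$. Then $Y$ consists of involutions, each of which inverts every element of $X$. Take $1\neq x\in X$. Its order divides $Q+1$, so its centralizer $Z$ is cyclic of order $Q+1$. The elements inverting $x$ form the coset $D\setminus Z$, where $D$ is the normalizer of $Z$. Hence $Y=D\setminus Z$. Every element of $X$ now centralizes $YY=Z$, so $X=Z$. Thus $S=D$ is a point stabilizer.
\end{proof}

By Lemma~\ref{lem:subgroup}, a maximum intersecting set of $N$ looks canonical inside every translate of $K$. The next proof shows that these pieces fit together.

\begin{proposition}\label{prop:sp}
The group $N=\Sp_{2m}(q)$ has the strict-EKR property on $\Omega$.
\end{proposition}

\begin{proof}
We may assume that $m\geq2$. Let $S$ be a maximum intersecting set in $N$ with $1\in S$. By Proposition~\ref{prop:sl2} and Lemma~\ref{lem:subgroup}, $|S|=|N|/n$, and for all $x,y\in N$ there are forms $\alpha_{x,y},\beta_{x,y}\in\Omega$ such that
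\begin{equation}\label{eq:labels}
xky\in S\iff(\alpha_{x,y})^k=\beta_{x,y}\qquad(k\in K).
\end{equation}
They are unique, since a point stabilizer in $K$ fixes only one point. For a line $L$, let $R_L$ be the pointwise stabilizer of $L$ in $N$.

\emph{Step 1: $S$ meets $xU_Ly$ if and only if it meets $xR_Ly$.}
The group $P=R_LB_L$ acts on $L$ by $\F_Q$-scalars, with kernel $R_L$. An element of $P\setminus R_L$ changes the restriction to $L$ of every form in $\Omega$, so it is a derangement. Suppose that $S'=x^{-1}Sy^{-1}$ meets $R_L$. As $S'$ is intersecting, $S'\cap P\subseteq R_L$. Also $S'$ meets $B_L$, by~\eqref{eq:labels} and the transitivity of $B_L$. So $S'$ meets $B_L\cap R_L=U_L$. The converse is clear.

\emph{Step 2: $\alpha_{x,y}$ depends only on $x$, and $\beta_{x,y}$ only on $y$.}
Fix a line $L$, a nonzero vector $v\in L$ and an element $r\in R_L$. Write $\alpha,\beta$ for the forms attached to $(x,y)$, and $\alpha',\beta'$ for those attached to $(x,ry)$, all regarded as $\F_Q$-valued. Let $k\in K$. By Step~1, \eqref{eq:orbits} and~\eqref{eq:labels}, the set $S$ meets $xkR_Ly$ if and only if $\alpha(vk^{-1})=\beta(v)$. Since $R_Lry=R_Ly$, this is also equivalent to $\alpha'(vk^{-1})=\beta'(v)$. As $K$ is transitive on nonzero vectors,
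\[
\alpha(w)=\beta(v)\iff\alpha'(w)=\beta'(v)\qquad\text{for all }w\neq0 .
\]
Every line contains a vector $w$ with $\alpha(w)=\beta(v)$, because $\alpha$ is anisotropic and every element of $\F_Q$ is a square. Hence $\alpha'=(\beta'(v)/\beta(v))\,\alpha$. The two forms have the same polarization, so $\alpha'=\alpha$.

A transvection of $N$ with center $\F_qv$ fixes the line $\F_Qv$ pointwise. So the subgroups $R_L$ generate $N$, and $\alpha_{x,y}$ does not depend on $y$. The same argument applied to $S^{-1}$ shows that $\beta_{x,y}$ does not depend on $x$.

\emph{Step 3: $S$ is a subgroup.}
We may now write $\alpha_x$ and $\beta_y$, and~\eqref{eq:labels} says that $xy\in S$ if and only if $\alpha_x=\beta_y$. For $s,t\in S$ we have $\alpha_s=\beta_1=\alpha_1=\beta_t$, so $st\in S$.

\emph{Step 4: $S$ is a point stabilizer.}
The dihedral group $S\cap K$ contains a Singer cycle of $N$, that is, an irreducible element of order $q^m+1$. By a theorem of Bereczky~\cite{Be}, for $q\geq4$ even, a maximal subgroup of $\Sp_{2m}(q)$ containing a Singer cycle is either the stabilizer $\mathrm{O}^-_{2m}(q)$ of an elliptic form, or a field extension subgroup $E=\Sp_{2m/p}(q^p).p$ with $p$ a prime dividing $m$. Now
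\[
|S|=|\mathrm{O}^-_{2m}(q)|=2q^{m(m-1)}(q^m+1)\prod_{i=1}^{m-1}(q^{2i}-1)>q^{2m^2-m},
\]
so it suffices to exclude $S\leq E$. If $m\geq3$, then $|E|<mq^{m^2+m}<|S|$. If $m=2$, then $|E|=|S|$, but $E$ contains a conjugate of the transitive group $K$ and hence contains a derangement.
\end{proof}

The normalizer of $N$ in $\Sym(\Omega)$ consists of the automorphisms of $N$ that preserve the class of point stabilizers, so it is $\SSp_{2m}(q)$. Each coset of $N$ in this group corresponds to an automorphism $\sigma$ of $\F_q$. Its elements $g$ are $\sigma$-semilinear, and act on $\F_q$-valued forms by $\alpha^g(vg)=\alpha(v)^\sigma$. We denote this coset by $N\sigma$.

\begin{lemma}\label{lem:der}
Suppose that $m\geq2$, or that the fixed field of $\sigma$ has at least four elements. Then for any distinct $\alpha,\beta\in\Omega$, some derangement in $N\sigma$ maps $\alpha$ to $\beta$.
\end{lemma}

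\begin{proof}
First let $m=1$, and let $\nu$ be the norm from $\F_q$ to the fixed field of $\sigma$. For each scalar $c$ the form $\beta-c\alpha$ is nonzero, so it vanishes on at most two lines. Hence $\beta(v)/\alpha(v)$ takes at least $(q+1)/2$ values as $v$ runs over the nonzero vectors. At most $(q-1)/3$ scalars have norm $1$, so we can choose $v$ with $\nu(\beta(v)/\alpha(v))\neq1$.

By~\eqref{eq:orbits}, some $g\in N\sigma$ fixes the line through $v$ and maps $\alpha$ to $\beta$. There is a scalar $\mu$ with $\gamma^g(v)=\mu\gamma(v)^\sigma$ for all $\gamma\in\Omega$. Taking $\gamma=\alpha$ shows that $\nu(\mu)\neq1$. So $\gamma^g\neq\gamma$ for every $\gamma$.

Now let $m\geq2$, and work over $\F_q$. The singular vectors of $\alpha$ span $V$, and $\beta-\alpha$ is the square of a nonzero linear form. So there is a vector $v$ with $\alpha(v)=0\neq\beta(v)$. Let $L=\F_Qv$; this is a maximal totally isotropic subspace. For each $\gamma\in\Omega$, the restriction $\gamma|_L$ is the square of a nonzero linear form $\ell_\gamma\in L^*$. By the choice of $v$, the forms $e_1=\ell_\alpha$ and $e_2=\ell_\beta$ are linearly independent. Extend them to a basis $e_1,\dots,e_m$ of $L^*$.

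For $c\in\F_q$, let $T_c$ be the $\sigma$-semilinear bijection of $L^*$ with
\[
e_i\mapsto e_{i+1}\quad(i<m),\qquad e_m\mapsto e_1+ce_m .
\]
If $T_c$ fixes $\sum x_ie_i\neq0$, then $x_i=x_m^{\sigma^i}$ for $i<m$, so $x_m\neq0$, and $x_m=x_m^{\sigma^m}+cx_m^\sigma$. This can happen for at most $q-1$ values of $c$. Choose $c$ so that $T_c$ fixes no nonzero vector.

The stabilizer of $L$ in $N$ induces $\GL(L)$. So some $g\in N\sigma$ stabilizes $L$ and induces $T_c$ on $L^*$. Then $\alpha^g$ and $\beta$ agree on $L$, and by~\eqref{eq:orbits} we have $\alpha^{gu}=\beta$ for some $u\in U_L$. The element $gu$ also induces $T_c$, so it moves every $\ell_\gamma$ and is a derangement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The first assertion is Proposition~\ref{prop:sp}. Let $m\geq2$ and $N\leq G\leq\SSp_{2m}(q)$, and let $S$ be a maximum intersecting set in $G$. By Lemma~\ref{lem:subgroup} and Proposition~\ref{prop:sp}, we may translate $S$ so that $S\cap N=N_\alpha$. For $s\in S$ the coset $N_\alpha s$ contains no derangement, so $\alpha^s=\alpha$ by Lemma~\ref{lem:der}. Hence $S=G_\alpha$.
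\end{proof}

\begin{corollary}\label{cor:sp}
For every $m\geq1$ and every even $q\geq4$, the group $\Sp_{2m}(q)$ is rigid in its action on elliptic forms.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:sp} and Lemma~\ref{lem:der}, we can apply Lemma~\ref{lem:criteria}(i) to every coset $N\sigma$, except when $m=1$ and $\sigma$ generates the automorphism group of $\F_q$.

Consider that case. The character $\pi$ of $\SL_2(q)$ takes the value $q/2$ on involutions, and the values $1$ and $0$ on nonidentity elements of order dividing $q+1$ and $q-1$ respectively. So $\pi=1+\sum\chi_\lambda$, where the sum is over the irreducible characters of degree $q+1$. These are indexed by the pairs $\{\lambda,\lambda^{-1}\}$ of nontrivial characters of $\F_q^\times$. If $\sigma$ fixes $\chi_\lambda$, then so does the automorphism $x\mapsto x^2$. Then $\lambda^2=\lambda^{\pm1}$, and $\lambda$ has order $3$. There is at most one such pair, so Lemma~\ref{lem:criteria}(ii) applies.
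\end{proof}

\section{Primitive groups with a 3/2-transitive subgroup}\label{sec:proof}

We now collect the classification results that we need.

\begin{theorem}[{\cite[Theorem 10.4]{Wi}, \cite[Theorems 1.1 and 1.2]{BGLPS}}]\label{thm:class}
A finite $3/2$-transitive group is one of the following:
\begin{enumerate}[(i)]
\item a Frobenius group, or a primitive group of affine type;
\item a $2$-transitive group;
\item $\Alt(7)$ or $\Sym(7)$, acting on unordered pairs;
\item a group with socle $\SL_2(Q)$, where $Q=2^f\geq8$, in the action of degree $Q(Q-1)/2$ described in Section~\ref{sec:symplectic}.
\end{enumerate}
\end{theorem}

The primitive groups with a nilpotent regular subgroup were determined by Burness and Li~\cite{BL}. Those of prime power degree are given by the O'Nan-Scott Theorem together with Guralnick's list~\cite{Gu} of subgroups of prime power index in simple groups. We need only the following feature of the two lists.

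\begin{theorem}[\cite{BL, Gu}]\label{thm:nilpotent}
Let $G$ be a primitive group that has a nilpotent regular subgroup or has prime power degree. Then either $G$ has a regular normal subgroup, or $T^k\trianglelefteq G\leq\Sym(\Delta)\wr\Sym(k)$ in product action, where $k\geq1$ and $T\leq\Sym(\Delta)$ is either $2$-transitive or $\PSU_4(2)$ of degree $27$.
\end{theorem}

The last result is read from the tables of inclusions between primitive groups of Liebeck, Praeger and Saxl~\cite{LPS}. Since the subgroup $B_L$ is solvable and transitive, the almost simple overgroups can also be read from~\cite[Theorem 1.1]{LX}.

\begin{theorem}[\cite{LPS}]\label{thm:over}
Let $Q=2^f\geq8$, and let $\SL_2(Q)$ act on $\Omega$ as in Section~\ref{sec:symplectic}. If $\SL_2(Q)\leq G\leq\Sym(\Omega)$, then the socle of $G$ is either $\Alt(\Omega)$, or a group $\Sp_{2m}(q)$ with $q^m=Q$ in its action on elliptic forms.
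\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $G$ has the strong module property. By Theorem~\ref{thm:product} with $k=1$, this holds whenever $G$ has a rigid normal subgroup. In particular it holds when $G$ is $2$-transitive.

In cases (c) and (d) we apply Theorem~\ref{thm:nilpotent}. If $G$ has a regular normal subgroup, we use Proposition~\ref{prop:regular}. Otherwise $T$ is rigid, by Corollary~\ref{cor:2trans} or Proposition~\ref{prop:rank3}, and we use Theorem~\ref{thm:product}.

In case (b), let $H\leq G$ be $3/2$-transitive. We may assume that $G$ is not $2$-transitive, so $H$ is of type (i), (iii) or (iv) in Theorem~\ref{thm:class}.

If $H$ is of type (i), it has a nilpotent regular subgroup, since Frobenius kernels are nilpotent by Thompson's theorem. So (c) applies.

If $H$ is of type (iii), it has rank $3$, and $G$ has the same orbits as $H$ on ordered pairs of points. Then $G$ preserves the line graph of the complete graph on seven vertices, so $G\leq\Sym(7)$. Now Proposition~\ref{prop:rank3} applies.

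If $H$ is of type (iv), Theorem~\ref{thm:over} shows that $G$ has a normal subgroup $\Sp_{2m}(q)$ acting on elliptic forms. For $q=2$ this action is $2$-transitive, so $q\geq4$ and Corollary~\ref{cor:sp} applies.

Finally, in case (a), either $G$ is primitive and (b) applies, or $G$ is a Frobenius group and Proposition~\ref{prop:regular} applies.
\end{proof}

\section{Groups without the EKR-module property}\label{sec:examples}

Our first example shows that primitivity is needed in parts (b) and (c) of Theorem~\ref{thm:main}.

\begin{example}
Let $G$ be the group of permutations of $\F_7\times\mathbb{Z}_3$ of the form
\[
(x,i)\mapsto(\varepsilon a_ix+b_i,\ \varepsilon i+c),
\]
with $\varepsilon=\pm1$, $a_i\in\{1,2,4\}$, $b_i\in\F_7$ and $c\in\mathbb{Z}_3$. The maps $(x,i)\mapsto(\varepsilon x+b,\varepsilon i+c)$ form a Frobenius subgroup of order $42$ with a cyclic regular kernel. So $G$ has a $3/2$-transitive subgroup, and it has the EKR property by Lemma~\ref{lem:subgroup}.

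Let $M$ be the subgroup of index $6$ given by $\varepsilon=1$ and $c=0$, and put
\[
S_0=\{g\in M\mid a_0=1,\ b_1=0\}\cup\{g\in M\mid a_0\neq1,\ b_2=0\}.
\]
Two elements of $S_0$ with different values of $a_0$ agree at a point of $\F_7\times\{0\}$. Two with the same value both fix $(0,1)$ or both fix $(0,2)$. Every element of $G$ with $\varepsilon=-1$ has a fixed point. So if $z$ is such an element, then $S=S_0\cup S_0z$ is intersecting. It is maximum, since $|S|=2|M|/7=|G|/21$.

On $M$, any linear combination of the $v_{\alpha,\beta}$ has the form $\sum_if_i(a_i,b_i)$. The vector $v_S$ does not, since the effect of changing $b_1$ depends on $a_0$. Hence $G$ does not have the EKR-module property.
\end{example}

Li and Pantangi~\cite{LP} observed that $\Sym(5)$, in its rank $3$ action on ten points, does not have the EKR-module property. There are in fact infinitely many such groups of rank $3$. Intersecting sets for the following imprimitive action were studied in~\cite{MR}.

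\begin{proposition}
For every prime power $q$, the group $G=\AGL_2(q)$, acting on the $q(q+1)$ lines of the affine plane, has rank $3$ and does not have the EKR-module property.
\end{proposition}

\begin{proof}
Two lines are equal, parallel or meet in a point, and $G$ is transitive on pairs of each kind. So $\pi=1+\phi+\psi$, where $1+\phi$ is the permutation character on parallel classes. A linear map with no eigenvalue in $\F_q$ is a derangement on which $\phi=-1$. The map $(x,y)\mapsto(x+y,y+1)$ is a derangement on which $\phi=0$.

Suppose that $G$ has the EKR-module property. By Lemma~\ref{lem:fourier} and the calculation in~\eqref{eq:rank3}, every maximum intersecting set $S$ has $F_S=\pi$. In particular $|S|=|G|/(q(q+1))=q^2(q-1)^2$.

The maps $(x,y)\mapsto(ax+c,\,by+d)$ with $ab\neq0$ form a subgroup $H$ of this order. Such a map fixes a vertical line if $a\neq1$ and a horizontal line if $b\neq1$. Otherwise it is a translation, and again fixes a line. So $H$ is a maximum intersecting set. But the kernel of $F_H=1_H^G$ contains all translations, while $\pi$ is faithful. This is a contradiction.
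\end{proof}

\section{Further Work}

We have not determined all primitive groups with the EKR-module property. Proposition~\ref{prop:regular} covers those with a regular normal subgroup. Theorem~\ref{thm:product} covers the groups of almost simple or product type whose simple factor is rigid. It would therefore be useful to know more rigid groups, beginning with the following case.

\begin{question}
Which simple primitive groups of rank $3$ are rigid?
\end{question}

The remaining primitive groups are of diagonal type. They have regular subgroups, and so have the EKR property, but our methods do not decide the next question.

\begin{question}
Does every primitive group of simple or compound diagonal type have the EKR-module property?
\end{question}

\end{document}
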